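\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{informaltheorem}[theorem]{Informal Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}[1]{\|#1\|}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\ri}{\mathrm i}
\newcommand{\Hsub}{H_{\rm sub}}
\newcommand{\Csol}{C_{\rm sol}}
\newcommand{\Cc}{C_{\rm cont}}
\newcommand{\cg}{c_{\rm G}}
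\newcommand{\Cg}{C_{\rm G}}
\newcommand{\Cdeg}{C_{\rm deg}}
\newcommand{\dist}{\operatorname{dist}}

\title{Two-level additive Schwarz preconditioners for the high-frequency Helmholtz equation without logarithmic losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graham and Spence showed that two-level additive Schwarz preconditioning of the Helmholtz equation with wavenumber $k$ can combine a bounded number of GMRES iterations with two further properties, each up to powers of $\log k$: pollution-free piecewise-polynomial fine and coarse spaces, and subdomain problems of bounded size.

We remove the logarithms. With spline spaces on a cube, both spaces are quasi-optimal and have dimension $O(k^d)$, every subdomain matrix has size $O(1)$, and GMRES needs $O(1)$ iterations. Any fixed number greater than two of coarse grid points per wavelength suffices, and perfectly matched layers are allowed. We also obtain dimension $O(k^d)$ and $O(1)$ iterations for standard $hp$ finite elements.

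Three lower bounds complement this result. The coarse space cannot be replaced by any space of dimension $o(k^d)$; the preconditioned operator degenerates below two coarse points per wavelength; and subdomain problems of bounded size are impossible if the local functions must vanish outside their subdomains.
\end{abstract}

\section{Introduction}

\subsection{Context and motivation}

A Helmholtz solution with wavenumber $k$ in a fixed domain of $\mathbb R^d$ is described by $\sim k^d$ parameters. A Galerkin method is called \emph{pollution free} if it is quasi-optimal, uniformly in $k$, with this many unknowns. Finite elements of fixed degree are not pollution free \cite{BaSa}, whereas those of degree $\sim\log k$ are \cite{MeSa,LSW3}. Following Graham and Spence \cite[\S1.3]{GS}, we ask for a two-level domain-decomposition method in which
\begin{enumerate}
\item the fine and coarse spaces are pollution free and consist of piecewise polynomials, with the ratio of their dimensions as small as desired,
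\item the number of unknowns in each subdomain is bounded, and
\item the number of GMRES iterations is bounded.
\end{enumerate}
This paper determines in what sense these three properties can hold simultaneously as $k\to\infty$.

\subsection{Existing frequency-explicit theory}

The closest earlier result is \cite[Theorem 7.1]{GS}, which concerns the additive Schwarz preconditioner and truncation by a complex absorbing potential (CAP). It gives Property 3 with a coarse space of dimension $\sim k^d$, a fine space of dimension $\sim(k\log k)^d$, and $\sim(\log k)^d$ unknowns per subdomain. Its proof is a field-of-values argument in the style of Cai and Widlund \cite{CaWi}. This argument needs the leading coefficient of the PDE to be Hermitian, which excludes perfectly matched layers (PMLs). It also needs an unspecified, large number of coarse unknowns per wavelength.

The other analyses known to us with a $k$-independent iteration count concern hybrid Schwarz preconditioners. The coarse spaces in \cite{HuLi,LXZZ,MASZ,FGLL} are built by solving local Helmholtz problems. Piecewise polynomials of fixed degree $p$ on a coarse mesh of width $H$ are treated by Galkowski and Spence \cite{GS4} when $(kH)^p\Csol$ is small, where $\Csol\gtrsim k$ is the norm of the solution operator. Galkowski, Spence, and Tournier \cite{GST} recently weakened this to smallness of $(kH)^{2p}\Csol$, with $O(\log k)$ iterations. These two papers allow PMLs, and \cite{GST} allows obstacles and discontinuous coefficients, but their polynomial coarse spaces have dimension $\gtrsim k^{d+d/(2p)}$.

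\subsection{Contribution and main ideas}

We obtain Properties 1--3 with no logarithmic factors. There are three ingredients.

The first is an abstract convergence theorem (Theorem \ref{thm:abs}). In place of the field of values, we bound the resolvent of the preconditioned operator on the negative real axis. No Hermitian structure is used. The only condition on the coarse space is that the sesquilinear form be coercive on coarse Galerkin errors, \emph{with any fixed constant}.

The second is a proof of this coercivity for splines at any sampling rate above the Nyquist rate (Theorem \ref{thm:coarse}). It combines duality with frequency splitting, as in \cite{MeSa,LSW3}, and with the device from \cite{GS3} of making the form coercive by adding a frequency cut-off.

The third concerns the subdomains. We define them as sets of nodes, so that they need not contain the $\sim(\log k)^d$ unknowns that determine a polynomial on one element. Stability of the splitting then follows from an equivalence with low-order elements on the same nodes. For Gauss--Lobatto elements this equivalence is due to Canuto \cite{Ca}, and Casarin \cite{Cas} used it in Schwarz methods for positive-definite problems.

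\subsection{The Helmholtz problems considered}

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a fixed bounded Lipschitz polyhedron and let $k\ge1$. We write $(\cdot,\cdot)$ and $\N{\cdot}_0$ for the $L^2(\Omega)$ inner product and norm, and equip $H^1_0(\Omega)$ with the $H^1_k$ norm
\[
\N v_1^2:=k^{-2}\N{\nabla v}_0^2+\N v_0^2 .
\]
Its inner product is $(\cdot,\cdot)_1$, its dual norm is $\N\cdot_{-1}$, and distances between functions are measured in $\N\cdot_1$. Let
\begin{equation}\label{eq:a}
a(u,v)=\langle\cP u,v\rangle:=\int_\Omega k^{-2}(A\nabla u)\cdot\overline{\nabla v}+k^{-1}(B\cdot\nabla u)\overline v+Eu\overline v .
\end{equation}
The coefficients are complex and bounded, and $\Re(A\zeta\cdot\overline\zeta)\ge a_0|\zeta|^2$ for $\zeta\in\mathbb C^d$ with $a_0>0$, all uniformly in $x$ and $k$. Hence, with positive constants independent of $k$,
\begin{equation}\label{eq:garding}
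|a(u,v)|\le\Cc\N u_1\N v_1,\qquad \Re a(v,v)\ge\cg\N v_1^2-\Cg\N v_0^2 .
\end{equation}
Let $\Csol$ be the norm of $\cP^{-1}$ from $\N\cdot_{-1}$ to $\N\cdot_1$. The abstract theory uses only \eqref{eq:garding}. We apply it to two classes of problems, in both of which $B=0$ and $A,E$ are smooth and independent of $k$. The first is the class studied in \cite{GS}.

\begin{definition}[CAP problem]
$A$ is real and symmetric, and $E=-c^{-2}-\ri V$ with $c>0$ and $V\ge0$. The functions $A-I$ and $c-1$ have compact support in an open set $\Omega_{\rm int}\Subset\Omega$, while $V$ vanishes on $\Omega_{\rm int}$ and is positive near $\partial\Omega$.
\end{definition}

\begin{definition}[Cube problem]
$\Omega=(0,1)^d$, $A=A^T$, $\Re E<0$ somewhere, and $\cP$ extends to an operator with smooth coefficients on the torus $\mathbb T=(\mathbb R/2\mathbb Z)^d$ that commutes with each reflection $x_i\mapsto-x_i$. We set
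\[
\mathsf p(x,\xi):=A(x)\xi\cdot\xi+E(x),\qquad
\xi_*:=\max\{|\xi|:\ \xi\in\mathbb R^d,\ \Re\,\mathsf p(x,\xi)\le0\text{ for some }x\}.
\]
\end{definition}

A CAP problem on the cube with $V$ constant near $\partial\Omega$ is a cube problem, and $2\pi/(k\xi_*)$ is then its shortest wavelength. This restricts only the truncation, not the smooth scatterer. A second example is the Cartesian PML
\[
A=A_{\rm scat}-I+s_1\cdots s_d\operatorname{diag}(s_i^{-2}),\qquad E=-s_1\cdots s_d\,c^{-2},\qquad s_i=1+\ri\sigma_i(x_i).
\]
Here $A_{\rm scat}$ and $c$ are as in a CAP problem. The $\sigma_i\ge0$ are smooth, vanish on the scatterer, are constant near $0$ and $1$, and are less than $1$ if $d=3$.

\subsection{The preconditioner}

Let $\cV_h\subset H^1_0(\Omega)$ be the fine space, with a real Lagrange basis $\{\phi_j\}$ attached to nodes $x_j\in\Omega$. Let $\cA$, $\mathcal M$, and $\cD_k$ be the matrices of $a$, $(\cdot,\cdot)$, and $(\cdot,\cdot)_1$ in this basis. Let $\cV_0\subset\cV_h$ be the coarse space, and for subdomains $\Omega_1,\dots,\Omega_N$ let
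\begin{equation}\label{eq:Vl}
\cV_\ell:=\operatorname{span}\{\phi_j:x_j\in\Omega_\ell\}.
\end{equation}
With $\cR_\ell^T$ the matrix of the inclusion $\cV_\ell\subset\cV_h$, the preconditioner is
\begin{equation}\label{eq:B}
\cB^{-1}:=\cR_0^T(\cR_0\cA\cR_0^T)^{-1}\cR_0+\sum_{\ell=1}^N\cR_\ell^T\big(\cR_\ell(\cA+\mu\mathcal M)\cR_\ell^T\big)^{-1}\cR_\ell,\qquad\mu\ge0 .
\end{equation}
Our main interest is in $\mu=0$. This is the classical formula analysed in \cite{GS}, whose local matrices are principal submatrices of $\cA$.

\subsection{Informal statement of the main result}

\begin{informaltheorem}\label{thm:informal}
Suppose that $\Csol$ is polynomially bounded and $k$ is large. In each of the following settings there are fine and coarse spaces of degree $\sim\log k$ that are uniformly quasi-optimal and have dimension $\sim k^d$, with the ratio of the dimensions as small as desired, such that GMRES preconditioned on the left or right by \eqref{eq:B} converges at a rate independent of $k$.
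\begin{itemize}
\item[(I)] \emph{Splines}, for a cube problem, with $\mu=0$. Every subdomain contains a bounded number of unknowns. The coarse grid may have any fixed number $G>2$ of points per wavelength $2\pi/(k\xi_*)$.
\item[(II)] \emph{Gauss--Lobatto elements}, for a cube problem or a CAP problem on a convex polyhedron, with $\mu=0$. The average number of unknowns per subdomain is bounded.
\item[(III)] \emph{Simplicial Lagrange elements}, for the same problems as in (II), with a fixed $\mu>0$. The subdomains are unions of elements and may have any size; for example, they may be vertex patches.
\end{itemize}
\end{informaltheorem}

The precise statement is Theorem \ref{thm:final}, and the parameters are chosen in \S\ref{sec:choices}. GMRES is taken in the $\cD_k$ or $\cD_k^{-1}$ inner product, but in (I) the Euclidean one may also be used. For CAP problems the hypothesis on $\Csol$ always holds outside a set of wavenumbers of finite measure (Lemma \ref{lem:most}).

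\subsection{Discussion of Informal Theorem \ref{thm:informal}}

\paragraph{Bounded subdomain problems require non-local basis functions.}
The Lagrange basis of a spline space is not locally supported. In (I), therefore, $\cA$ is not sparse, and functions in $\cV_\ell$ vanish outside $\Omega_\ell$ only at the nodes. Theorem \ref{thm:local} shows that non-locality of the $\cV_\ell$ is unavoidable: for subdomains with overlap $\gtrsim k^{-1}$ and $\cV_\ell\subset H^1_0(\Omega_\ell)$, Properties 1 and 2 are incompatible, even for problem-adapted spaces.

\paragraph{The size of the coarse space.}
With our fine spaces and subdomains on the cube, no coarse space of dimension $o(k^d)$ gives a bounded number of iterations (Theorem \ref{thm:dim}). For spline coarse spaces with $G<2$, the preconditioned operator and its inverse cannot both stay bounded (Theorem \ref{thm:nyq}).

\paragraph{The shift in (III).}
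A pollution-free simplicial space has elements that are many wavelengths wide, and Dirichlet problems on unions of such elements are singular for certain $k$. The shift removes these resonances; positive-definite local solves already appear in \cite{CaWi}. For the small subdomains of \cite{GS}, Theorem \ref{thm:final} allows $\mu=0$.

\paragraph{What is not proved.}
We do not treat obstacles, or the cost of the coarse solve. Unlike \cite[Theorem 3.1]{GS}, we do not make the iteration count explicit in the overlap parameters, and our final results are stated only for large $k$.

\subsection{Plan of the paper}
The assumptions are collected in \S\ref{sec:ass}. The abstract theorem is stated in \S\ref{sec:abs} and proved in \S\ref{sec:proof}. Its hypotheses are verified in \S\ref{sec:split} for the local spaces and in \S\ref{sec:coarse} for the coarse spaces. The main theorem is in \S\ref{sec:final} and the lower bounds are in \S\ref{sec:lower}.

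\section{Statement of the assumptions}\label{sec:ass}

\subsection{The finite-element spaces and the subdomains}

For $h=1/n$ and odd $p$, let $\cS_{h,p}$ consist of the restrictions to $[0,1]$ of the odd, $2$-periodic, $C^{p-1}$ functions that are polynomials of degree at most $p$ between consecutive points of $h\mathbb Z$; see, e.g., \cite{FlSa}. Then $\cS_{H,p}\subset\cS_{h,p}$ whenever $H/h$ is an integer.

\begin{definition}[Three types of space]\label{def:spaces}\leavevmode
\begin{itemize}
\item[(Spl)] $\Omega=(0,1)^d$ and the space is $\cS_{h,p}^{\otimes d}$, with nodes $h\mathbb Z^d\cap\Omega$.
\item[(GL)] $\Omega$ has a conforming mesh of elements $K=F_K([0,1]^d)$ of diameter $h_K$, with $F_K$ multilinear, $|DF_K|\le C_{\rm sr}h_K$, and $|(DF_K)^{-1}|\le C_{\rm sr}/h_K$. The space consists of the $v\in H^1_0(\Omega)$ such that each $v\circ F_K$ has degree at most $p$ in each variable. The nodes are the mapped tensor-product Gauss--Lobatto--Legendre points.
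\item[(Sim)] The space is the degree-$p$ Lagrange finite-element subspace of $H^1_0(\Omega)$ on a conforming simplicial mesh with shape-regularity constant $C_{\rm sr}$.
\end{itemize}
For a fine space of type (Spl) or (GL), $h_*$ is the largest diameter of a cell of the grid formed by the nodes, including those on $\partial\Omega$. For (Sim) we set $h_*=0$.
\end{definition}

Thus $h_*=\sqrt d\,h$ for (Spl), and $h_*\le C\max_Kh_K/p$ for (GL).

\begin{assumption}[The subdomains]\label{ass:sub}
The open sets $\Omega_\ell\subset\Omega$ have diameter at most $\Hsub$, and no point lies in more than $\Lambda_0$ of them. There are Lipschitz functions $\chi_\ell:\overline\Omega\to[0,1]$ with $\sum_\ell\chi_\ell=1$, $\chi_\ell=0$ on $\Omega\setminus\Omega_\ell$, and $|\nabla\chi_\ell|\le\delta^{-1}$. If the fine space is of type (Sim), then each $\Omega_\ell$ is the interior of a union of elements and each $\chi_\ell$ is piecewise linear.
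\end{assumption}

\subsection{The abstract assumptions}

Here and in \S\ref{sec:abs} and \S\ref{sec:proof}, $\cV_h\subset H^1_0(\Omega)$ is any finite-dimensional space and $\cV_0,\dots,\cV_N$ are any subspaces. Sums over $\ell$ run from $1$ to $N$.

\begin{assumption}[The local spaces]\label{ass:loc}
There are constants $\Lambda,\tau,C_{\rm s}$ such that
\begin{itemize}
\item[(a)] $\N{\sum_\ell v_\ell}_i^2\le\Lambda\sum_\ell\N{v_\ell}_i^2$ for $i=0,1$ and all $v_\ell\in\cV_\ell$;
\item[(b)] $\N{v_\ell}_0\le\tau\N{v_\ell}_1$ for all $v_\ell\in\cV_\ell$, $\ell\ge1$;
\item[(c)] each $v\in\cV_h$ equals $v_0+\sum_\ell v_\ell$ with $v_0\in\cV_0$, $v_\ell\in\cV_\ell$, and $\sum_\ell\N{v_\ell}_1^2\le C_{\rm s}^2\N v_1^2$.
\end{itemize}
\end{assumption}

\begin{assumption}[The coarse space]\label{ass:coarse}
There is $\gamma>0$ such that, for $w\in\cV_h$,
\begin{equation}\label{eq:coer}
a(w,v_0)=0\ \text{ for all }v_0\in\cV_0\quad\Longrightarrow\quad\Re a(w,w)\ge\gamma\N w_1^2 .
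\end{equation}
\end{assumption}

In \cite{GS} such $w$ must satisfy $\N w_0\le\sigma\N w_1$, with $\sigma$ small in terms of the subdomain parameters. By \eqref{eq:garding}, this implies \eqref{eq:coer} with $\gamma=\cg-\Cg\sigma^2$.

\section{The abstract convergence theorem}\label{sec:abs}

Let $a_\mu:=a+\mu(\cdot,\cdot)$. Define $Q_\ell:\cV_h\to\cV_\ell$ by
\[
a(Q_0v,v_0)=a(v,v_0)\ \ \text{for all }v_0\in\cV_0,\qquad a_\mu(Q_\ell v,v_\ell)=a(v,v_\ell)\ \ \text{for all }v_\ell\in\cV_\ell,\ \ell\ge1,
\]
and set $T:=\sum_\ell Q_\ell$ and $Q:=Q_0+T$. Writing these equations in coordinates shows that the matrix of $Q$ is $\cB^{-1}\cA$. Operator norms on $\cV_h$ are those induced by $\N\cdot_1$.

\begin{theorem}[Resolvent bound on the negative axis]\label{thm:abs}
Suppose that \eqref{eq:garding} and Assumptions \ref{ass:loc} and \ref{ass:coarse} hold, and that
\begin{equation}\label{eq:small}
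\big((1+\Lambda)\Cg-\mu\big)\tau^2\le\cg/2 .
\end{equation}
Then $Q$ is well defined, and there is $M\ge1$, depending only on $\Cc,\cg,\Cg,\Lambda,C_{\rm s},\gamma,\mu$, such that
\[
\N T\le M,\qquad\N Q\le M,\qquad\N{(Q+t)^{-1}}\le M\quad\text{for all }t\ge0 .
\]
\end{theorem}

\begin{corollary}[Convergence of GMRES]\label{cor:gmres}
Under the same assumptions, there is a polynomial $q$, depending only on $M$, with $q(0)=1$ and $\N{q(Q)}\le1/2$. With $m_0:=\deg q$, the $m$th relative residual of GMRES applied to $\cB^{-1}\cA$ in the $\cD_k$ inner product is at most $2^{-\lfloor m/m_0\rfloor}$. If the bases are real and $\cA^T=\cA$, the same holds for $\cA\cB^{-1}$ in the $\cD_k^{-1}$ inner product.
\end{corollary}

\section{Degree-independent stable splittings}\label{sec:split}

In this section $C$, and the constants implicit in $\sim$, depend only on $d$ and $C_{\rm sr}$.

\begin{theorem}\label{thm:split}
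Let $\cV_h$ be as in Definition \ref{def:spaces} and let Assumption \ref{ass:sub} hold. Then the spaces \eqref{eq:Vl} satisfy Assumption \ref{ass:loc}, with $v_0=0$ in (c), and
\[
\Lambda=C\Lambda_0,\qquad\tau=\min\{1,Ck(\Hsub+h_*)\},\qquad C_{\rm s}^2=C\Lambda_0\big(1+(k\delta)^{-2}\big).
\]
\end{theorem}

\subsection{Splines and Gauss--Lobatto elements}

For nodes $0=t_0<\dots<t_n=1$, let $\Delta_j=t_j-t_{j-1}$, $\Delta_0=\Delta_{n+1}=0$, and $m_j=(\Delta_j+\Delta_{j+1})/2$. Continuous piecewise-linear functions on these nodes satisfy
\begin{equation}\label{eq:equiv}
\int_0^1|v|^2\sim\sum_{j=0}^nm_j|v(t_j)|^2,\qquad\int_0^1|v'|^2\sim\sum_{j=1}^n\frac{|v(t_j)-v(t_{j-1})|^2}{\Delta_j}.
\end{equation}
By \cite{Ca}, a polynomial of degree at most $p$ and its piecewise-linear interpolant at the $p+1$ Gauss--Lobatto--Legendre points have equivalent $L^2$ norms and equivalent $H^1$ seminorms, with absolute constants. Hence \eqref{eq:equiv} holds for such polynomials on these nodes. For splines we use their classical Fourier representation \cite{Sch}.

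\begin{lemma}\label{lem:spline}
Interpolation in $\cS_{h,p}$ at the points $t_j=jh$, $1\le j\le n-1$, is uniquely solvable, and \eqref{eq:equiv} holds on $\cS_{h,p}$ with absolute constants. For $1\le j\le n-1$ there is $s_j\in\cS_{h,p}$ such that $g:=s_j-\sin(\pi j\,\cdot)$ satisfies
\begin{equation}\label{eq:splapprox}
\N g_{L^2(0,1)}+(\pi j)^{-1}\N{g'}_{L^2(0,1)}\le C(j/n)^p .
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho_r:=j/(j+2nr)$ and
\begin{equation}\label{eq:sj}
s_j(x):=\sum_{r\in\mathbb Z}\rho_r^{p+1}\sin\big(\pi(j+2nr)x\big).
\end{equation}
The $(p+1)$th derivative of $s_j$ is a multiple of $\Im(e^{\ri\pi jx}\sum_re^{2\pi\ri nrx})$, which is a combination of Dirac masses on $h\mathbb Z$. Thus $s_j\in\cS_{h,p}$. Any element of $\cS_{h,p}$ is determined by its $(p+1)$th derivative, an odd periodic combination of such masses, so $\dim\cS_{h,p}\le n-1$. The numbers $|j+2nr|$ are distinct for distinct $(j,r)$. Hence the $s_j$ form a basis that is orthogonal for both integrals in \eqref{eq:equiv}.

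We have $\rho_0=1$ and $|\rho_r|\le(j/n)/(2|r|-1)$ for $r\neq0$. Parseval's identity now gives \eqref{eq:splapprox}, as well as $\int|s_j|^2\sim1$ and $\int|s_j'|^2=\frac12(\pi j)^2\sum_r\rho_r^{2p}\sim j^2$.

At the nodes, $s_j(t_i)=(\sum_r\rho_r^{p+1})\sin(\pi jt_i)$, and the sum lies between $1$ and an absolute constant because $p+1$ is even. The discrete sines are orthogonal for both sums in \eqref{eq:equiv}, and give them the values $\frac12$ and $2n^2\sin^2(\pi j/2n)\sim j^2$. This proves \eqref{eq:equiv}, and unique solvability follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split} for (Spl) and (GL)]
In the case (Spl), regard $\overline\Omega$ as a single element $K$ with $F_K=I$. Let $v_{\mathbf j}$ be the nodal values of $v\in\cV_h$ on $K$, and let $m_{\mathbf j}=m_{j_1}\cdots m_{j_d}$. Applying \eqref{eq:equiv} in one variable at a time gives
\begin{equation}\label{eq:tensor}
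\int_K|v|^2\sim h_K^d\sum_{\mathbf j}m_{\mathbf j}|v_{\mathbf j}|^2,\qquad
\int_K|\nabla v|^2\sim h_K^{d-2}\sum_{i=1}^d\sum_{\mathbf j:\,j_i\ge1}\frac{m_{\mathbf j}}{m_{j_i}}\frac{|v_{\mathbf j}-v_{\mathbf j-\mathbf e_i}|^2}{\Delta_{j_i}} .
\end{equation}
Each term involves at most two nodes, so it vanishes on all but at most $2\Lambda_0$ of the spaces $\cV_\ell$. Part (a) follows by the Cauchy--Schwarz inequality.

For (b), let $\widetilde v$ be the mapped piecewise-multilinear interpolant of $v_\ell$ on the grid of nodes. It also satisfies \eqref{eq:tensor}, belongs to $H^1_0(\Omega)$, and has support of diameter at most $\Hsub+2h_*$. The Poincar\'e inequality gives
\[
\N{v_\ell}_0\le C\N{\widetilde v}_0\le C(\Hsub+h_*)\N{\nabla\widetilde v}_0\le Ck(\Hsub+h_*)\N{v_\ell}_1 .
\]

For (c), let $v_\ell\in\cV_\ell$ be the nodal interpolant of $\chi_\ell v$, so that $\sum_\ell v_\ell=v$. Then $|(v_\ell)_{\mathbf j}|\le|v_{\mathbf j}|$ and
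\[
|(v_\ell)_{\mathbf j}-(v_\ell)_{\mathbf j-\mathbf e_i}|\le|v_{\mathbf j}-v_{\mathbf j-\mathbf e_i}|+Ch_K\Delta_{j_i}\delta^{-1}|v_{\mathbf j}| .
\]
Insert these bounds into \eqref{eq:tensor}, use $\Delta_j\le2m_j$, and sum each term over the at most $2\Lambda_0$ relevant values of $\ell$. The result is $\sum_\ell\N{v_\ell}_1^2\le C\Lambda_0(\N v_1^2+(k\delta)^{-2}\N v_0^2)$.
\end{proof}

\subsection{Simplicial elements}

For simplices, Theorem \ref{thm:split} removes the factor $(1+kh)^2$ from \cite[Lemma 4.6]{GS}. Degree-independent splittings over vertex patches are known in $H^1$ \cite{SMPZ}, and in $L^2$ and $H^1$ together through the bubble transform \cite{FaWi,LiZh}. We give a short explicit construction.

\begin{proof}[Proof of Theorem \ref{thm:split} for (Sim)]
Here $\cV_\ell$ consists of the functions in $\cV_h$ supported in $\overline{\Omega_\ell}$, so (a) and (b) follow from the Cauchy--Schwarz and Poincar\'e inequalities.

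Let $K$ have vertices $z_i$ and barycentric coordinates $\lambda_i$, and let $\partial_{ij}:=(z_i-z_j)\cdot\nabla$. For $v\in\cV_h$ and continuous piecewise-linear $\chi$, define on $K$
\begin{align*}
\chi\star v&:=\sum_i\chi(z_i)\lambda_i\big(v+p^{-1}(z_i-x)\cdot\nabla v\big)\\
&\phantom{:}=\chi v+p^{-1}\sum_{i<j}\big(\chi(z_i)-\chi(z_j)\big)\lambda_i\lambda_j\,\partial_{ij}v ;
\end{align*}
the two expressions agree because $z_i-x=\sum_j\lambda_j(z_i-z_j)$. By Euler's identity, $v-p^{-1}x\cdot\nabla v$ has degree at most $p-1$, so the first expression has degree at most $p$. By the second, the trace of $\chi\star v$ on a face depends only on the traces of $\chi$ and $v$, and vanishes if that of $v$ does. Hence $v_\ell:=\chi_\ell\star v\in\cV_\ell$, and $\sum_\ell v_\ell=1\star v=v$.

The Legendre operator $-\sum_{i<j}\partial_{ij}\lambda_i\lambda_j\partial_{ij}$ is symmetric in $L^2(K)$ on the polynomials of degree at most $p$, with eigenvalues $m(m+d)$, $0\le m\le p$ \cite{BrSc}. Such polynomials $g$ therefore satisfy
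\[
\sum_{i<j}\int_K\lambda_i\lambda_j|\partial_{ij}g|^2\le p(p+d)\int_K|g|^2 .
\]
Apply this to $v$ and to its first derivatives, and note that $|\nabla(\lambda_i\lambda_j)|\,|z_i-z_j|\le C$. The second expression for $\chi_\ell\star v$ then gives
\[
\N{v_\ell}_{L^2(K)}\le C\N v_{L^2(K)},\qquad\N{\nabla v_\ell}_{L^2(K)}\le C\N{\nabla v}_{L^2(K)}+\delta^{-1}\N v_{L^2(K)} .
\]
At most $\Lambda_0$ of the $v_\ell$ are nonzero on $K$, so (c) follows.
\end{proof}

\section{Proofs of Theorem \ref{thm:abs} and Corollary \ref{cor:gmres}}\label{sec:proof}

In this section $C$ depends only on the constants listed in Theorem \ref{thm:abs}.

\subsection{Well-posedness and the upper bounds}

By \eqref{eq:coer}, the homogeneous coarse problem has only the zero solution, so $Q_0$ exists. For $w=(I-Q_0)v$ we have $\gamma\N w_1^2\le\Re a(w,w)=\Re a(w,v)$, and thus $\N{I-Q_0}\le\Cc/\gamma$. By \eqref{eq:garding}, \eqref{eq:small}, and Assumption \ref{ass:loc}(b),
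\begin{equation}\label{eq:loccoer}
\Re a_\mu(v_\ell,v_\ell)\ge\tfrac12\cg\N{v_\ell}_1^2+\Lambda\Cg\N{v_\ell}_0^2\qquad\text{for }v_\ell\in\cV_\ell,\ \ell\ge1,
\end{equation}
so the other $Q_\ell$ exist. Given $v\in\cV_h$, write
\[
u_\ell:=Q_\ell v,\qquad y:=Tv=\sum_\ell u_\ell,\qquad S^2:=\sum_\ell\N{u_\ell}_1^2 .
\]
Since $\sum_\ell a_\mu(u_\ell,u_\ell)=a(v,y)$, Assumption \ref{ass:loc}(a) and \eqref{eq:loccoer} give
\begin{equation}\label{eq:S}
\Lambda^{-1}\N y_1^2\le S^2\le C\N{\cP v}_{-1}\N y_1 .
\end{equation}
Hence $\N{Tv}_1\le C\N{\cP v}_{-1}\le C\N v_1$, and both $T$ and $Q$ are bounded.

\subsection{The resolvent bound}

Let $t\ge0$, $f:=(Q+t)v$, and $w:=(I-Q_0)v$. The definition of $f$ can be written in the two forms
\begin{equation}\label{eq:two}
(1+t)v=f-y+w,\qquad y=f-tw-(1+t)Q_0v .
\end{equation}
By the second, $a(w,y)=a(w,f)-t\,a(w,w)$. Substituting the first into $(1+t)a(v,y)$ then gives the key identity
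\begin{equation}\label{eq:key}
(1+t)\sum_\ell a_\mu(u_\ell,u_\ell)+a(y,y)+t\,a(w,w)=a(f,y)+a(w,f).
\end{equation}
We take real parts. By \eqref{eq:coer}, $\Re a(w,w)\ge0$. Also $\Re a(y,y)\ge-\Lambda\Cg\sum_\ell\N{u_\ell}_0^2$, which the last term of \eqref{eq:loccoer} absorbs. Therefore
\begin{equation}\label{eq:step1}
(1+t)S^2\le C\N f_1\big(S+\N w_1\big).
\end{equation}
To estimate $w$, split it as $w_0+w'$, with $w'=\sum_\ell w_\ell$, using Assumption \ref{ass:loc}(c). By \eqref{eq:two},
\[
a(w,w)=a(w,w')=(1+t)\sum_\ell a_\mu(u_\ell,w_\ell)+a(y-f,w').
\]
Now use \eqref{eq:coer}, the Cauchy--Schwarz inequality, and $\N{w'}_1^2\le\Lambda\sum_\ell\N{w_\ell}_1^2\le\Lambda C_{\rm s}^2\N w_1^2$ to obtain
\begin{equation}\label{eq:step2}
\N w_1\le C\big((1+t)S+\N f_1\big).
\end{equation}
Inserting \eqref{eq:step2} into \eqref{eq:step1} and dividing by $1+t$ gives $S^2\le C\N f_1(S+\N f_1)$. Thus $S\le C\N f_1$ and $\N w_1\le C(1+t)\N f_1$, and \eqref{eq:two} yields $\N v_1\le C\N f_1$. As $\cV_h$ is finite dimensional, this proves Theorem \ref{thm:abs}.\qed

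\subsection{From the resolvent to GMRES}

We use the standard contour-integral bound for GMRES \cite{TrEm}. Let
\[
U:=\big\{z\in\mathbb C:\ |z|\le2M,\ \dist(z,(-\infty,0])\ge1/(2M)\big\}.
\]
By Theorem \ref{thm:abs} and Neumann series, $\N{(z-Q)^{-1}}\le2M$ for every $z$ not in the interior of $U$. The compact set $U$ has connected complement and does not contain $0$, so by Runge's theorem $1/z$ is a uniform limit of polynomials on $U$. Choose a polynomial $g$ such that $q(z):=1-zg(z)$ satisfies $|q|\le\pi/(2M|\partial U|)$ on $U$. Then
\[
\N{q(Q)}=\Big\|\frac1{2\pi\ri}\oint_{\partial U}q(z)(z-Q)^{-1}\,dz\Big\|\le\frac12 .
\]
The GMRES bound follows by comparing the GMRES polynomial with $q^{\lfloor m/m_0\rfloor}$. If $\cA^T=\cA$, then $q(\cA\cB^{-1})=q(\cB^{-1}\cA)^T$, and the $\cD_k^{-1}$ norm of this matrix equals the $\cD_k$ norm of $q(\cB^{-1}\cA)$. This proves Corollary \ref{cor:gmres}.\qed

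\section{Results about the Helmholtz problems and their coarse spaces}\label{sec:coarse}

From now on, constants may depend on $\Omega$ and the coefficients.

\subsection{Polynomial bounds on the solution operator}

\begin{assumption}\label{ass:poly}
There are $C,\beta>0$ such that $\Csol\le Ck^\beta$ for all $k$ in the set $\cK\subset[1,\infty)$.
\end{assumption}

For nontrapping CAP problems this holds with $\beta=1$ and $\cK=[1,\infty)$ \cite[Theorem 6.2]{GS}. The next lemma is an elementary CAP analogue of the result of \cite{LSW1}.

\begin{lemma}\label{lem:most}
Every CAP problem satisfies Assumption \ref{ass:poly} with $\beta=2d+4$ and a set $\cK$ whose complement in $[1,\infty)$ has finite measure.
\end{lemma}

\begin{proof}
Let $\kappa_j^2$, with $\kappa_j>0$, be the Dirichlet eigenvalues of $-c^2\nabla\cdot A\nabla$ on $\Omega$. Let $\cK$ be the set of $k\ge1$ with $|k-\kappa_j|\ge k^{-d-1}$ for all $j$. By Weyl's law, $[L,2L]\setminus\cK$ has measure $O(L^{-1})$, and we sum this over dyadic $L$.

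Let $k\in\cK$, $\N u_1=1$, and $\N{\cP u}_{-1}=\epsilon\le1$. The imaginary part of $a(u,u)$ gives $\int V|u|^2\le\epsilon$, so $\N{(\cP+\ri V)u}_{-1}\le C\sqrt\epsilon$. On the other hand, expansion in eigenfunctions gives
\[
C\N{(\cP+\ri V)u}_{-1}\ge\inf_j\frac{|\kappa_j^2-k^2|}{\kappa_j^2+k^2}\ge C^{-1}k^{-d-2}.
\]
Hence $\epsilon\ge C^{-1}k^{-2d-4}$, and the Fredholm alternative completes the proof.
\end{proof}

\subsection{Coercivity on coarse Galerkin errors}

For a cube problem, we identify $H^1_0(\Omega)$ with the functions in $H^1(\mathbb T)$ that are odd in each variable. Since $\cP$ and $\cP^*$ preserve oddness, weak solutions on $\Omega$ extend to weak solutions on $\mathbb T$. We use two standard facts about semiclassical pseudodifferential operators on $\mathbb T$, with parameter $k^{-1}$ \cite[Appendix E]{DZ}.
\begin{itemize}
\item \emph{G\aa rding inequality.} If $L$ has order two and its principal symbol has real part at least $2\gamma'(1+|\xi|^2)$, with $\gamma'>0$, then $\Re\langle Lv,v\rangle\ge\gamma'\N v_1^2$ for large $k$.
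\item \emph{Elliptic estimate.} If $L_1,L_2$ have order zero and both $L_2$ and $\cP$ are elliptic on the wavefront set of $L_1$, then, for every $s$,
\begin{equation}\label{eq:ell}
\N{L_1v}_1\le C\N{L_2\cP v}_{-1}+C_sk^{-s}\N v_1 .
\end{equation}
The same holds for $\cP^*$.
\end{itemize}

\begin{lemma}\label{lem:modes}
Consider a cube problem satisfying Assumption \ref{ass:poly}, and let $e_{\mathbf j}(x):=\prod_i\sin(\pi j_ix_i)$. Given $R>\xi_*$ and $C_0$, there are $\gamma,k_1>0$ such that, if $k\in\cK$, $k\ge k_1$, and
\begin{equation}\label{eq:modes}
\dist(e_{\mathbf j},\cV_0)\le C_0k^{-\beta-d}\qquad\text{whenever }\pi|\mathbf j|\le Rk,
\end{equation}
then \eqref{eq:coer} holds for all $w\in H^1_0(\Omega)$.
\end{lemma}

\begin{proof}
Choose radial functions $\psi_1,\psi_2,\psi_3\in C_c^\infty(\{|\xi|<R\};[0,1])$ with $\psi_1=1$ for $|\xi|\le\xi_*$ and $\psi_{i+1}=1$ near $\operatorname{supp}\psi_i$. The Fourier multipliers $\Psi_i:=\psi_i(-\ri k^{-1}\nabla)$ are diagonal in the basis $\{e_{\mathbf j}\}$. If $C_1>\sup|E|$, then $\Re\,\mathsf p+C_1\psi_1^2$ is everywhere positive, by the definition of $\xi_*$, and grows like $|\xi|^2$. The G\aa rding inequality gives $\gamma>0$ such that, for large $k$,
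\begin{equation}\label{eq:G2}
\Re a(w,w)+C_1\N{\Psi_1w}_0^2\ge2\gamma\N w_1^2 .
\end{equation}

Let $z:=(\cP^*)^{-1}\Psi_1^2w$, so that $\N z_1\le Ck^\beta\N w_1$. The operator $\cP^*$ is elliptic for $|\xi|>\xi_*$, and $(I-\Psi_2)\cP^*z=0$. Hence \eqref{eq:ell} gives $\N{(I-\Psi_3)z}_1\le Ck^{-1}\N w_1$. The function $\Psi_3z$ is a combination of $O(k^d)$ of the modes in \eqref{eq:modes}, so the Cauchy--Schwarz inequality gives
\[
\dist(\Psi_3z,\cV_0)\le Ck^{d/2}k^{-\beta-d}\N z_0\le Ck^{-1}\N w_1 .
\]
If $a(w,\cdot)$ vanishes on $\cV_0$, we conclude that
\[
\N{\Psi_1w}_0^2=a(w,z)\le\Cc\N w_1\dist(z,\cV_0)\le Ck^{-1}\N w_1^2,
\]
and the lemma follows from \eqref{eq:G2}.
\end{proof}

\begin{theorem}[Admissible coarse spaces]\label{thm:coarse}
Let Assumption \ref{ass:poly} hold, and let $\cV_0$ have mesh width $H$ and degree $p_c\ge1+\Cdeg\log k$. Suppose that one of the following holds.
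\begin{itemize}
\item[(i)] The problem is a cube problem, $\cV_0$ is of type (Spl), and, for a fixed $G$,
\[
\frac{2\pi}{k\xi_*H}\ge G>2,\qquad\Cdeg=\frac{2(\beta+d)}{\log(G/2)} .
\]
\item[(ii)] The problem is a cube problem, $\cV_0$ is of type (GL) on a uniform mesh of cubes of side $H$, $2\pi p_c/(k\xi_*H)\ge G>\pi$, and $\Cdeg$ is sufficiently large in terms of $G$ and $\beta$.
\item[(iii)] The problem is a cube problem or a CAP problem with $\Omega$ convex, $\cV_0$ is of type (Sim), $\Cdeg>0$ is arbitrary, and $\max\{H,kH/p_c\}\le c_0$. Here $c_0$ is sufficiently small in terms of $\Cdeg$, $C_{\rm sr}$, and the problem.
\end{itemize}
Then there are $\gamma,k_1>0$, independent of $k$, $H$, and $p_c$, such that \eqref{eq:coer} holds for all $w\in H^1_0(\Omega)$ whenever $k\in\cK$ and $k\ge k_1$.
\end{theorem}

The threshold $\pi$ in (ii) agrees with the one found by dispersion analysis \cite{Ai}.

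\begin{proof}
For cube problems we verify \eqref{eq:modes}. The $H^1_k$ norm of a tensor product is at most the product of the $H^1_k$ norms of its factors. In (i) and (ii) it is therefore enough to approximate $\sin(\pi jx)$, for $\pi j\le Rk$, to within $Ck^{-\beta-d}$ in $H^1_k(0,1)$.

(i) Let $\theta:=\sqrt{2/G}$ and $R:=\xi_*/\theta$. Then $jH\le\theta<1$, and by \eqref{eq:splapprox} the error is at most $C\theta^{p_c}\le Ck^{-\beta-d}$.

(ii) Let $\theta:=\sqrt{\pi/G}$ and $R:=\xi_*/\theta$. Fix $s>0$ with $b:=s-\theta\sinh s>0$. After an element is mapped to $[-1,1]$, the function $\cos(\pi jx)$ has frequency $\pi jH/2\le\theta p_c$. It is thus bounded by $e^{\theta p_c\sinh s}$ inside the Bernstein ellipse with parameter $e^s$. By \cite[Theorem 8.2]{Tr}, its uniform distance to the polynomials of degree $p_c-1$ is at most $2e^{\theta p_c\sinh s-s(p_c-1)}/(e^s-1)=Ce^{-bp_c}$. Now take the elementwise $L^2$ projection of $(\sin\pi jx)'$ onto these polynomials and integrate from $0$. The result agrees with $\sin\pi jx$ at all mesh points, including $0$ and $1$, and its $H^1_k$ error is at most $Cke^{-bp_c}$. So $\Cdeg=(\beta+d+1)/b$ suffices.

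(iii) For a cube problem take $R:=2\xi_*$, and let $\mathcal I$ be interpolation at the equispaced Lagrange nodes. Its basis functions are $\prod_i\binom{p_c\lambda_i}{\alpha_i}$, $|\alpha|=p_c$, and each factor is bounded by $e^{p_c}$. With Markov's inequality, this gives $|\mathcal Ig|+h_K|\nabla\mathcal Ig|\le C^{p_c}\sup_K|g|$ on each element $K$. Apply this to the remainder $g$ of a degree-$p_c$ Taylor expansion of $e_{\mathbf j}$ on $K$, which satisfies
\[
|g|\le C\frac{(Rkh_K)^{p_c+1}}{(p_c+1)!},\qquad|\nabla g|\le CRk\frac{(Rkh_K)^{p_c}}{p_c!}.
\]
We obtain $\N{e_{\mathbf j}-\mathcal Ie_{\mathbf j}}_1\le(Cc_0)^{p_c}$, and \eqref{eq:modes} follows for small $c_0$.

For a CAP problem with $\Omega$ convex, let $\eta:=\sup_{\N g_0=1}\dist((\cP^*)^{-1}g,\cV_0)$. By \cite[Theorem 6.5]{GS}, if $H$ is sufficiently small and $k\in\cK$, then
\[
\eta\le C\Big[\frac{kH}{p_c}+k^{\beta-1}(CH)^{p_c}\max\Big\{\frac k{p_c+1},1\Big\}^{p_c+1}\Big]\le C\big[c_0+k^\beta(Cc_0)^{p_c}\big].
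\]
This is at most $Cc_0$ for small $c_0$. If $a(w,\cdot)$ vanishes on $\cV_0$, then $\N w_0^2=a(w,(\cP^*)^{-1}w)\le\Cc\eta\N w_1\N w_0$, and \eqref{eq:coer} follows from \eqref{eq:garding}.
\end{proof}

\section{Rigorous statement of Informal Theorem \ref{thm:informal}}\label{sec:final}

\subsection{The main theorem}

\begin{theorem}\label{thm:final}
Let the problem and $\cV_0$ be as in Theorem \ref{thm:coarse}. Let $\cV_h\supset\cV_0$ be any space as in Definition \ref{def:spaces}, and let Assumption \ref{ass:sub} hold. Given $\Lambda_0$, $C_{\rm sr}$, $c_2>0$, and the constants in the hypotheses of Theorem \ref{thm:coarse}, there are $c_1,\mu_0,m_0,k_1,C>0$, with $c_1$ and $\mu_0$ independent of $c_2$, such that the following holds. Suppose that $k\in\cK$, $k\ge k_1$, $k\delta\ge c_2$, and either
\begin{itemize}
\item[(a)] $\mu=0$ and $k(\Hsub+h_*)\le c_1$, or
\item[(b)] $\mu=\mu_0$, with no condition on $\Hsub$ or $h_*$.
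\end{itemize}
Then the Galerkin projection $\cG:H^1_0(\Omega)\to\cV_h$ is well defined and satisfies
\[
\N{u-\cG u}_1\le C\dist(u,\cV_h),
\]
and the same is true for $\cV_0$. Moreover, when GMRES is applied to $\cB^{-1}\cA$ in the $\cD_k$ inner product, or to $\cA\cB^{-1}$ in the $\cD_k^{-1}$ inner product, the $m$th relative residual is at most $2^{-\lfloor m/m_0\rfloor}$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:coarse}, $a$ is coercive on the Galerkin errors of any space containing $\cV_0$. This gives uniqueness, hence existence, and C\'ea's argument gives quasi-optimality with constant $\Cc/\gamma$. Theorem \ref{thm:coarse} also gives Assumption \ref{ass:coarse}.

Theorem \ref{thm:split} gives Assumption \ref{ass:loc} with $\Lambda$ and $C_{\rm s}$ bounded. Condition \eqref{eq:small} holds in case (a) if $c_1$ is small, and in case (b) with $\mu_0:=(1+\Lambda)\Cg$. Finally, $\cA^T=\cA$ because $A^T=A$ and $B=0$, so both parts of Corollary \ref{cor:gmres} apply.
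\end{proof}

\subsection{The choices that give Informal Theorem \ref{thm:informal}}\label{sec:choices}

In each case the two spaces have the same degree $p$, the smallest that Theorem \ref{thm:coarse} allows, and $\nu$ is any fixed, sufficiently large integer. The constant $m_0$ does not depend on $\nu$.

\paragraph{(I) Splines.}
Let $b:=c_1/(4\sqrt d\,k)$. The subdomains are the nonempty intersections of $\Omega$ with the open cubes of side $2b$ centred at points of $b\mathbb Z^d$, and the $\chi_\ell$ are the corresponding tensor-product hat functions. Thus $\Lambda_0=2^d$, $k\Hsub=c_1/2$, and $k\delta=c_1/(4d)$. Given $G>2$, let
\[
H:=\lceil G\xi_*k/(2\pi)\rceil^{-1},\qquad h:=H/\nu,\qquad\cV_0:=\cS_{H,p}^{\otimes d},\qquad\cV_h:=\cS_{h,p}^{\otimes d}.
\]
For large $\nu$ we have $kh_*\le c_1/2$, so case (a) applies. Furthermore, as $k\to\infty$,
\[
\dim\cV_0=(1+o(1))\Big(\frac{G\xi_*k}{2\pi}\Big)^d,\qquad\frac{\dim\cV_0}{\dim\cV_h}\to\nu^{-d},\qquad\max_{\ell\ge1}\dim\cV_\ell\le\Big(\frac{2b}h+1\Big)^d\le C\nu^d .
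\]
Since $kh\sim1$, \eqref{eq:tensor} shows that $\cD_k$ has bounded condition number. The residual bound therefore holds for unweighted GMRES too, up to a factor depending on $\nu$ but not on $k$.

\paragraph{(II) Gauss--Lobatto elements.}
Take $\cV_0$ as in Theorem \ref{thm:coarse}(iii), on a quasi-uniform mesh with $H\sim p/k$; this is the coarse space of \cite{GS}. Cut each simplex into $d+1$ quadrilaterals or hexahedra using the barycentres of its subsimplices, and divide each of these uniformly into $\nu^d$ parts. Let $\cV_h$ be the (GL) space on this mesh. It contains $\cV_0$, because composing a polynomial of total degree $p$ with a multilinear map gives degree at most $p$ in each variable.

We have $\dim\cV_h\sim\nu^dk^d$ and $kh_*\le C/\nu$, so case (a) applies with the subdomains of (I). There are $\sim k^d$ of these and $\sum_\ell\dim\cV_\ell\le2^d\dim\cV_h$, so their average number of unknowns is bounded. On the cube, one may instead use Theorem \ref{thm:coarse}(ii) and uniform refinement.

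\paragraph{(III) Simplicial elements.}
Take $\cV_0$ as in (II) and let $\cV_h$ be the (Sim) space on a shape-regular, quasi-uniform refinement with $h\sim H/\nu$. Again $\dim\cV_h\sim\nu^dk^d$. Case (b) applies to any subdomains satisfying Assumption \ref{ass:sub} with $\Lambda_0$ bounded and $k\delta\ge c_2$. These include the vertex patches, for which $k\delta\sim\nu^{-1}\log k$.

\section{Lower bounds}\label{sec:lower}

Throughout this section, $D\Subset\Omega$ is an open cube on which $\cP=-k^{-2}\Delta-1$. Every CAP problem has such a cube.

\subsection{Pollution-free spaces have unbounded local dimension}

Babu\v ska and Sauter \cite{BaSa} proved that pollution cannot be avoided in two dimensions by modifying the stencil of a low-order method on a uniform grid. The following theorem is in the same spirit, but concerns arbitrary Galerkin spaces.

\begin{theorem}\label{thm:local}
Suppose that $\Csol\le Ck$, and fix $\chi\in C_c^\infty(D)$ with $\N\chi_0=1$. For a sequence $k\to\infty$, let $X_k\subset H^1_0(\Omega)$ be finite-dimensional spaces whose Galerkin projections $\cG$ are well defined, are uniformly bounded in $\N\cdot_1$, and satisfy
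\[
\N{(I-\cG)(\chi e^{\ri k\omega\cdot x})}_0\le\tfrac12\qquad\text{for all unit vectors }\omega .
\]
Then, for each $r>0$, the largest dimension of the restriction of $X_k$ to a ball of radius $r/k$ in $D$ tends to infinity.
\end{theorem}

To see the consequence for Schwarz methods, suppose that $X_k=\sum_\ell\cV_\ell$ with $\cV_\ell\subset H^1_0(\Omega_\ell)$, that Assumption \ref{ass:sub} holds with $k\delta\ge c_2$, and that each subdomain meets a bounded number of others. At any point some $\chi_\ell$ is at least $1/\Lambda_0$, so every ball of radius $\delta/(2\Lambda_0)$ in $D$ lies in a subdomain. The theorem then forces $\max_{\ell\ge1}\dim\cV_\ell\to\infty$.

\begin{proof}
Suppose that, along a subsequence, all these dimensions are at most $n$. Fix $J$ distinct unit vectors $\omega_j$. Choose $R>2r$ so large that the Gram matrix of the functions $\widehat e_j(y):=e^{\ri\omega_j\cdot y}$ in $L^2(\widehat Z)$, where $\widehat Z:=(0,R)^d$, has norm at most $2R^d$. Below, $C$ and $\alpha$ are independent of $J$, $R$, and $k$.

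\emph{Step 1: approximate solutions in $X_k$.} Let $e_j:=e^{\ri k\omega_j\cdot x}$ and $g_j:=\chi e_j$. Define $u_j\in X_k$ by $a(v,u_j)=k^{-1}(v,g_j)$ for all $v\in X_k$. Then
\begin{equation}\label{eq:F}
a(v,u_j)=k^{-1}(\cG v,g_j)=k^{-1}(v,F_j)_1\qquad\text{for all }v\in H^1_0(\Omega),
\end{equation}
for some $F_j$ with $\N{F_j}_1\le C$. Since $\Csol\le Ck$, also $\N{u_j}_1\le C$. Taking $v=g_j$ gives $|(k\cP g_j,u_j)|\ge\frac12$, where $k\cP g_j=-(2\ri\,\omega_j\cdot\nabla\chi+k^{-1}\Delta\chi)e_j$.

\emph{Step 2: selection of a small cube.} Cover $\operatorname{supp}\chi$ by cubes $Z\subset D$ from a grid of side $R/k$. Freezing $\nabla\chi$ on each cube causes an error $O(R/k)$, so $\sum_Z|(e_j,u_j)_{L^2(Z)}|\ge1/C$ for large $k$. Consequently, for some $\alpha>0$, the inequality
\begin{equation}\label{eq:cube}
\sum_j|(e_j,u_j)_{L^2(Z)}|\ge\alpha\Big(J|Z|+\sum_j\big(\N{u_j}_{H^1_k(Z)}^2+\N{F_j}_{H^1_k(Z)}^2\big)\Big)
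\end{equation}
holds after summation over $Z$. It therefore holds for at least one $Z$.

\emph{Step 3: the limit.} Map this cube to $\widehat Z$ by translation and dilation. By \eqref{eq:cube} and the Cauchy--Schwarz inequality, the rescaled $u_j$ and $F_j$ are bounded in $H^1(\widehat Z)$ as $k\to\infty$. Along a subsequence, the rescaled $u_j$ converge weakly in $H^1$ and strongly in $L^2$ to functions $U_j$. By \eqref{eq:F}, $\Delta U_j+U_j=0$. On a ball of radius $r$ the Gram matrix of the $U_j$ has rank at most $n$, being a limit of such matrices. By analyticity, the $U_j$ span a space of dimension at most $n$ on all of $\widehat Z$.

Let $\Pi$ be the $L^2(\widehat Z)$ projection onto this space. The choice of $R$ gives $\sum_j\N{\Pi\widehat e_j}_{L^2}^2\le2nR^d$. With $s^2:=\sum_j\N{U_j}_{L^2}^2$, the limit of \eqref{eq:cube} yields
\[
\alpha(JR^d+s^2)\le\sum_j|(\Pi\widehat e_j,U_j)_{L^2(\widehat Z)}|\le s\sqrt{2nR^d}\le\alpha s^2+\frac{nR^d}{2\alpha}.
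\]
Thus $J\le n/(2\alpha^2)$, which is false for large $J$.
\end{proof}

\subsection{The coarse space must have dimension $\gtrsim k^d$}

For the rest of the paper we consider a cube problem, with $k$, $\cV_h$, the subdomains, and $\mu$ as in Theorem \ref{thm:final}. We replace $\cV_0$ by an arbitrary subspace $\cV_0'\subset\cV_h$ on which the Galerkin problem is uniquely solvable, and write $Q'=Q_0'+T$ for the resulting operator.

\begin{theorem}\label{thm:dim}
For each $m\ge1$ there are $\alpha_m,k_m>0$ such that, if $k\ge k_m$ and $\dim\cV_0'\le\alpha_mk^d$, then there is $r\in\cV_h$ with
\[
\N{q(Q')r}_1>\tfrac12\N r_1
\]
for all polynomials $q$ of degree at most $m$ with $q(0)=1$. In other words, $m$ steps of GMRES do not halve the initial residual $r$.
\end{theorem}

\begin{lemma}\label{lem:T}
The one-level operator $T$ has the following properties.
\begin{itemize}
\item[(i)] $\N{u-\cG u}_1+\N{T\cG u}_1\le C(\N{\cP u}_{-1}+\N{\cP^*u}_{-1})$ for all $u\in H^1_0(\Omega)$.
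\item[(ii)] Given $\epsilon>0$ there is $\alpha(\epsilon)>0$ such that, for large $k$, $\N{Tv}_1\le\epsilon\N v_1$ on a subspace of $\cV_h$ of dimension at least $\alpha(\epsilon)k^d$.
\item[(iii)] Given $\alpha>0$ there is $\eta\in(0,1]$ such that, for large $k$, $\N{Tv}_1\ge\eta\N v_1$ on a subspace of $\cV_h$ of codimension at most $\alpha k^d$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $w=u-\cG u$ we have $\gamma\N w_1^2\le\Re a(w,w)=\Re a(w,u)\le\N w_1\N{\cP^*u}_{-1}$. By \eqref{eq:S}, $\N{T\cG u}_1\le C\N{\cP(u-w)}_{-1}$.

(ii) Choose $\chi\in C_c^\infty(D)$ equal to one on a cube of side $b$. Consider the functions $u=\chi\sum_\zeta c_\zeta e^{\ri\zeta\cdot x}$, where $\zeta\in(2\pi/b)\mathbb Z^d$ and $\big||\zeta|-k\big|\le\epsilon'k$. For large $k$ there are $\gtrsim\epsilon'k^d$ such $\zeta$. By Parseval's identity, $\N u_0^2\gtrsim\sum|c_\zeta|^2$ and $\N{\cP u}_0=\N{\cP^*u}_0\le C(\epsilon'+k^{-1})\N u_0$. If $\epsilon'$ is small in terms of $\epsilon$, then (i) shows that $\cG$ is injective on these functions and that their image has the required property.

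(iii) We first show that $\N{\cP v}_{-1}\le C\N{Tv}_1$ on $\cV_h$. Given $\phi\in H^1_0(\Omega)$, let $\phi_h:=\overline{\cG\overline\phi}$. Since $a(v,\phi)=a(\overline\phi,\overline v)$, we have $a(v,\phi)=a(v,\phi_h)$. Splitting $\phi_h=\sum_\ell\phi_\ell$ by Theorem \ref{thm:split} gives
\[
|a(v,\phi)|=\Big|\sum_\ell a_\mu(Q_\ell v,\phi_\ell)\Big|\le CS\N\phi_1,
\]
with $S$ as in \S\ref{sec:proof}. Thus $\N{\cP v}_{-1}\le CS$, and the claim follows from \eqref{eq:S}.

The set $\{\mathsf p=0\}$ is compact and has measure zero. Let $0\le\varphi\le1$ be a smooth symbol that equals one near this set and is supported in a subset of $\{|\xi|\le\xi_*+1\}$ of measure at most $\alpha'$. Define $L$ by $Le^{\ri\zeta\cdot x}=\varphi(x,\zeta/k)e^{\ri\zeta\cdot x}$ for $\zeta\in\pi\mathbb Z^d$. Comparing with a Riemann sum, we see that the squared Hilbert--Schmidt norm of $L:L^2\to H^1_k$ is at most $C\alpha'k^d$ for large $k$, with $C$ independent of $\varphi$. Hence $\N{Lv}_1\le\frac14\N v_0$ on a subspace of codimension at most $16C\alpha'k^d$. On this subspace, \eqref{eq:ell} with $L_1=I-L$ and $L_2=I$ gives $\N v_1\le C_\varphi\N{\cP v}_{-1}$ for large $k$. Take $\alpha'=\alpha/(16C)$.
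\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
We construct a residual whose Krylov space is not seen by the coarse solve. It has one component that $T$ almost annihilates, and $m$ others that prevent the coefficients of $q$ from being large. Recall that $\N T\le M$.

\emph{Step 1: constants.} Set $b_m:=0$. For $j=m,m-1,\dots,0$ in turn, let $\epsilon_j:=(4M^m(1+b_j))^{-1}$. Let $X_j$ be the subspace in Lemma \ref{lem:T}(ii) for $\epsilon_j$. Let $Y_j$ and $\eta_j$ be the subspace and constant in (iii) for $\alpha=\alpha(\epsilon_j)/(2m)$. Put
\[
L_j:=(1+\sqrt m)\eta_j^{-j},\qquad b_{j-1}:=3L_j(1+b_j).
\]
None of these numbers depends on $k$.

\emph{Step 2: the residual.} Taking a preimage does not increase codimension, so the space
\[
Z_j:=\{v\in\cV_h:\ T^jv\in X_j,\ T^iv\in Y_j\text{ for }0\le i<j\}
\]
has dimension at least $\alpha(\epsilon_j)k^d/2$. Let $\alpha_m:=\min_j\alpha(\epsilon_j)/(4m)$. Choose unit vectors $r_j\in Z_j$ successively so that
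\[
Q_0'T^ir_j=0\quad(0\le i<m),\qquad(T^ir_j,T^{i'}r_{j'})_1=0\quad(j'<j,\ 0\le i,i'\le m).
\]
This is possible for large $k$, since each $r_j$ is subject to at most $m\dim\cV_0'+(m+1)^3$ linear conditions. Let $r:=r_0+m^{-1/2}\sum_{j\ge1}r_j$. Then $\N r_1^2=2$, and $q(Q')r=q(T)r$ whenever $\deg q\le m$.

\emph{Step 3: contradiction.} Suppose that $q(z)=\sum_{i=0}^mq_iz^i$ has $q_0=1$ and $\N{q(T)r}_1\le\frac12\N r_1$. By orthogonality, $\N{q(T)r_0}_1\le2^{-1/2}$ and $\N{q(T)r_j}_1\le\sqrt m$. Write $\Sigma_{<j}:=\sum_{i<j}|q_i|$, and similarly for other ranges. By the definition of $Z_j$, the ratio $\N{T^ir_j}_1/\N{T^jr_j}_1$ is at most $\eta_j^{-j}$ for $i\le j$ and at most $M^m\epsilon_j$ for $j<i\le m$. Therefore
\begin{equation}\label{eq:coef}
|q_j|\le\eta_j^{-j}\big(\N{q(T)r_j}_1+\Sigma_{<j}\big)+M^m\epsilon_j\Sigma_{>j}.
\end{equation}
We claim that $\Sigma_{>j}\le b_j\Sigma_{\le j}$ for $0\le j\le m$. This is trivial for $j=m$. If it holds for some $j\ge1$, then \eqref{eq:coef} and $\Sigma_{<j}\ge1$ give $|q_j|\le L_j\Sigma_{<j}+\frac14\Sigma_{\le j}$. Hence $\Sigma_{\le j}\le3L_j\Sigma_{<j}$, and so $\Sigma_{\ge j}\le(1+b_j)\Sigma_{\le j}\le b_{j-1}\Sigma_{<j}$, which is the claim for $j-1$. Finally, \eqref{eq:coef} with $j=0$ gives $1\le2^{-1/2}+\frac14$, which is false.
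\end{proof}

\subsection{Fewer than two coarse points per wavelength}

The last result shows that the bounds of Theorem \ref{thm:abs} fail for spline coarse spaces with $G<2$.

\begin{theorem}\label{thm:nyq}
Suppose, in addition, that the problem is a CAP problem with $A=I$. Fix $G\in(0,2)$ and let $\cV_0'=\cS_{H,p}^{\otimes d}\subset\cV_h$, with $2\pi/(k\xi_*H)\le G$ and $p\ge2(\beta+1)\log k/\log(2/G)$. Then $\N{Q'}+\N{(Q')^{-1}}\to\infty$ as $k\to\infty$ in $\cK$, where the second norm is infinite if $Q'$ is singular.
\end{theorem}

\begin{proof}
Choose $x_0\in\Omega_{\rm int}$ with $c(x_0)^{-1}=\xi_*$. For $\chi\in C_c^\infty(\mathbb R^d)$ with unit $L^2$ norm, let
\[
u(x):=k^{d/4}\chi\big(k^{1/2}(x-x_0)\big)e^{\ri k\xi_*x_1}.
\]
For large $k$, $\N u_0=1$ and $\N{\cP u}_0=\N{\cP^*u}_0=O(k^{-1/2})$. The function $\cP u$ has the same form as $u$, with $\chi$ replaced by a bounded family in $C_c^\infty$.

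Let $\theta:=\sqrt{G/2}$, and split sine series in $x_1$ at the frequency $\theta\xi_*k$. By integration by parts, the low-frequency part of $\cP u$ is $O(k^{-s})$ for every $s$. The high-frequency terms in \eqref{eq:sj} have $|\rho_r|\le\pi/(H\theta\xi_*k)\le\theta$. Thus the high-frequency part of any $v_0\in\cV_0'$ has $L^2$ norm at most $C\theta^p\N{v_0}_0\le Ck^{-\beta-1}\N{v_0}_0$. It follows that the $L^2$ projection $f$ of $\cP u$ onto $\cV_0'$ satisfies $\N f_0\le Ck^{-\beta-1}$.

Let $\widetilde u:=\cG\cP^{-1}f$, so that $\N{\widetilde u}_1\le Ck^{-1}$. For $v_0\in\cV_0'$ we have $a(\widetilde u,v_0)=(f,v_0)=a(\cG u,v_0)$, and hence $Q_0'\cG u=Q_0'\widetilde u$. Using $\N{Q_0'}\le\N{Q'}+M$ and Lemma \ref{lem:T}(i), we obtain
\[
\N{Q'\cG u}_1\le C\big(\N{Q'}+M\big)k^{-1}+Ck^{-1/2},\qquad\N{\cG u}_1\ge1-Ck^{-1/2}.
\]
So $\N{Q'}$ and $\N{(Q')^{-1}}$ cannot both be bounded along any sequence $k\to\infty$.
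\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{Ai} M.~Ainsworth. Discrete dispersion relation for $hp$-version finite element approximation at high wave number. \emph{SIAM J. Numer. Anal.} 42, 2004.
\bibitem{BaSa} I.~Babu\v ska and S.~Sauter. Is the pollution effect of the FEM avoidable for the Helmholtz equation considering high wave numbers? \emph{SIAM Rev.} 42, 2000.
\bibitem{BrSc} D.~Braess and C.~Schwab. Approximation on simplices with respect to weighted Sobolev norms. \emph{J. Approx. Theory} 103, 2000.
\bibitem{CaWi} X.-C.~Cai and O.~B.~Widlund. Domain decomposition algorithms for indefinite elliptic problems. \emph{SIAM J. Sci. Statist. Comput.} 13, 1992.
\bibitem{Ca} C.~Canuto. Stabilization of spectral methods by finite element bubble functions. \emph{Comput. Methods Appl. Mech. Engrg.} 116, 1994.
\bibitem{Cas} M.~A.~Casarin. Quasi-optimal Schwarz methods for the conforming spectral element discretization. \emph{SIAM J. Numer. Anal.} 34, 1997.
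\bibitem{DZ} S.~Dyatlov and M.~Zworski. \emph{Mathematical Theory of Scattering Resonances}. AMS, 2019.
\bibitem{FaWi} R.~S.~Falk and R.~Winther. The bubble transform: a new tool for analysis of finite element methods. \emph{Found. Comput. Math.} 16, 2016.
\bibitem{FlSa} M.~S.~Floater and E.~Sande. Optimal spline spaces for $L^2$ $n$-width problems with boundary conditions. \emph{Constr. Approx.} 50, 2019.
\bibitem{FGLL} S.~Fu, S.~Gong, G.~Li, and Y.~Liao. Robust edge multiscale space based hybrid Schwarz preconditioner for high-frequency Helmholtz problems. arXiv:2610.41095, 2026.
\bibitem{GS3} J.~Galkowski and E.~A.~Spence. Sharp preasymptotic error bounds for the Helmholtz $h$-FEM. \emph{SIAM J. Numer. Anal.} 63, 2025.
\bibitem{GS4} J.~Galkowski and E.~A.~Spence. Convergence theory for two-level hybrid Schwarz preconditioners for high-frequency Helmholtz problems. \emph{SIAM J. Numer. Anal.} 64, 2026.
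\bibitem{GST} J.~Galkowski, E.~A.~Spence, and P.-H.~Tournier. Two-level hybrid Schwarz preconditioners with preasymptotic piecewise-polynomial coarse spaces for the high-frequency Helmholtz equation. arXiv:2610.11774, 2026.
\bibitem{GS} I.~G.~Graham and E.~A.~Spence. Theory of two-level Schwarz preconditioners with piecewise-polynomial coarse spaces for the high-frequency Helmholtz equation. arXiv:2501.15976, 2025.
\bibitem{HuLi} Q.~Hu and Z.~Li. A novel coarse space applying to the weighted Schwarz method for Helmholtz equations. arXiv preprint, 2024.
\bibitem{LSW1} D.~Lafontaine, E.~A.~Spence, and J.~Wunsch. For most frequencies, strong trapping has a weak effect in frequency-domain scattering. \emph{Comm. Pure Appl. Math.} 74, 2021.
\bibitem{LSW3} D.~Lafontaine, E.~A.~Spence, and J.~Wunsch. Wavenumber-explicit convergence of the $hp$-FEM for the full-space heterogeneous Helmholtz equation with smooth coefficients. \emph{Comput. Math. Appl.} 113, 2022.
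\bibitem{LiZh} S.~Li and W.~Zheng. Owner-selected bubble transforms and coefficient-robust Schwarz preconditioners for variable-degree $hp$ finite elements. arXiv:2606.03141, 2026.
\bibitem{LXZZ} P.~Lu, X.~Xu, B.~Zheng, and J.~Zou. Two-level hybrid Schwarz preconditioners for the Helmholtz equation with high wave number. \emph{SIAM J. Numer. Anal.} 63, 2025.
\bibitem{MASZ} C.~Ma, C.~Alber, R.~Scheichl, and Y.~Zhang. Two-level restricted additive Schwarz preconditioner based on multiscale spectral generalized FEM for heterogeneous Helmholtz problems. arXiv:2409.06533, 2024.
\bibitem{MeSa} J.~M.~Melenk and S.~Sauter. Convergence analysis for finite element discretizations of the Helmholtz equation with Dirichlet-to-Neumann boundary conditions. \emph{Math. Comp.} 79, 2010.
\bibitem{SMPZ} J.~Sch\"oberl, J.~M.~Melenk, C.~Pechstein, and S.~Zaglmayr. Additive Schwarz preconditioning for $p$-version triangular and tetrahedral finite elements. \emph{IMA J. Numer. Anal.} 28, 2008.
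\bibitem{Sch} I.~J.~Schoenberg. \emph{Cardinal Spline Interpolation}. SIAM, 1973.
\bibitem{Tr} L.~N.~Trefethen. \emph{Approximation Theory and Approximation Practice}. SIAM, 2013.
\bibitem{TrEm} L.~N.~Trefethen and M.~Embree. \emph{Spectra and Pseudospectra}. Princeton University Press, 2005.
\end{thebibliography}}

\end{document}
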